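\documentclass[11pt,reqno]{amsproc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}

\title[Asymptotically axisymmetric Navier-Stokes via the maximum principle]{A maximum principle proof of regularity for asymptotically axisymmetric Navier-Stokes flows with analytic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q30; Secondary 35B44, 35B50}
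\keywords{Navier-Stokes equations, axial symmetry, maximum principle, spatial analyticity.}

\begin{document}
\begin{abstract}
Constantin, Ignatova, and Vicol~\cite{CIV} proved that a solution of the 3D Navier-Stokes equations with a spatially analytic force is regular at a putative singular point if (i) its angular mean obeys certain anisotropic Type~II bounds, and (ii) it is axisymmetric on a core which may shrink to that point. We give a short, self-contained proof of their theorem. It uses no partial regularity theory, no blow-up limits, and no energy estimates. An explicit barrier localizes the maximum principle. With it, the boundedness of the circulation improves the a priori bound on $u_r/r$ by a power of the time to the singularity. This makes $u_r/r$ integrable in time, and the same barrier then bounds the swirl and the azimuthal vorticity.
\end{abstract}
\maketitle

\section{Introduction}

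The singular solution of the smoothly forced 3D Navier-Stokes equations announced by OpenAI~\cite{OpenAI} raises the question of how regular the force in such a construction can be. Constantin, Ignatova, and Vicol~\cite{CIV} extracted two properties from that construction:
\begin{itemize}[leftmargin=2em]
\item[(i)] the angular mean of the velocity obeys Type~II bounds, with different length scales along the axis and across it;
\item[(ii)] at each time before the singularity, the velocity is axisymmetric on some ball around the singular point.
\end{itemize}
They showed that no singularity has both properties if the force is bounded in $C^2$ and real analytic in space. In this paper we prove their theorem using only calculus and the classical maximum principle. No result of~\cite{CIV} or of~\cite{OpenAI} is assumed.

\subsection{Setting and notation}

Let $B(R)\subset\RR^3$ be the open ball of radius $R$ about the origin, and let $\mathcal Q=B(1)\times(-1,0)$. By a \emph{smooth solution} we mean a triple $(u,\pi,f)$, of class $C^\infty$ in the open set $\mathcal Q$, which satisfies
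\begin{align}
\p_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi=f\,,\qquad \div u=0\,.
\label{eq:nse}
\end{align}
The putative singular time is $t=0$, and we write $\tau=-t\in(0,1)$ throughout. Both theorems below assume that
\begin{align}
u\in L^\infty\bigl(-1,0;L^1(B(1))\bigr)\,,\qquad
\sup_{-1<t<0}\|f(\cdot,t)\|_{C^2(B(1))}<\infty\,.
\label{eq:standing}
\end{align}

We use cylindrical coordinates $(r,\theta,z)$ and write $u=u_re_r+u_\theta e_\theta+u_ze_z$. If $Q_\varphi$ is the rotation by $\varphi$ about the $z$-axis, we set
\begin{align*}
(\mathscr R_\varphi u)(x,t)=Q_\varphi u(Q_\varphi^{-1}x,t)\,,\qquad
\mathcal Pu=\frac1{2\pi}\int_0^{2\pi}\mathscr R_\varphi u\,d\varphi\,.
\end{align*}
The field $\mathcal Pu$ is the \emph{angular mean} of $u$, and $u$ is \emph{axisymmetric} when $u=\mathcal Pu$. Given $0<h<1/2$, we say that an axisymmetric field $v$ obeys the \emph{anisotropic bounds} if there is a constant $C_0$ such that
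\begin{subequations}
\label{eq:bounds}
\begin{align}
|\p_r^i\p_z^jv_r|&\le C_0\,\tau^{-1/2-i/2-(1/2-h)j}\,,\\
|\p_r^i\p_z^jv_z|+|\p_r^i\p_z^jv_\theta|&\le C_0\,\tau^{-1/2-h-i/2-(1/2-h)j}
\end{align}
\end{subequations}
on $\mathcal Q$, whenever $i,j\ge0$ and $i+j\le2$.

\subsection{Main result}

\begin{theorem}[{\bf Regularity with an axisymmetric core and an analytic force}]
\label{thm:main}
Let $0<h<1/2$, and let $(u,\pi,f)$ be a smooth solution satisfying~\eqref{eq:standing}. Suppose that for each $R<1$ and each compact interval $J\subset(-1,0)$ there exist $M<\infty$ and $a>0$ with
\begin{align}
\sup_{B(R)\times J}|\p_x^\alpha f|\le Ma^{-|\alpha|}|\alpha|!\qquad\mbox{for all }\alpha\in\mathbb N_0^3\,.
\label{eq:analytic}
\end{align}
Suppose also that:
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item the angular mean $v=\mathcal Pu$ obeys~\eqref{eq:bounds};
\item for each $t\in(-1,0)$ there exists $\rho(t)\in(0,1)$ such that $u(\cdot,t)=v(\cdot,t)$ on $B(\rho(t))$.
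\end{enumerate}
Then $u=v$ on $\mathcal Q$, and $u$ is bounded on $B(R)\times[-1/2,0)$ for every $R<1$. In particular, $(0,0)$ is a regular point.
\end{theorem}

\begin{remark}
We compare this statement with the one in~\cite{CIV}.
\begin{itemize}[leftmargin=2em]
\item[(a)] Theorem~\ref{thm:main} contains~\cite[Theorem~1.1]{CIV}. There the smooth solution is also required to be a suitable weak solution, so that $u\in L^\infty_tL^2_x\subset L^\infty_tL^1_x$. We do not use $\nabla u\in L^2(\mathcal Q)$ or any integrability of the pressure.
\item[(b)] The condition on $u$ in~\eqref{eq:standing} enters only in the last step of the proof. It cannot be omitted, as the Serrin-type example $u=\tau^{-1/2}e_z$, $\pi=-\frac12\tau^{-3/2}z$, $f=0$ shows.
\end{itemize}
\end{remark}

\subsection{The axisymmetric problem and the idea of the proof}

As in~\cite{CIV}, spatial analyticity spreads the symmetry from the core to the whole ball. What remains is the following result, which contains~\cite[Theorem~1.3]{CIV}.

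\begin{theorem}[{\bf Interior boundedness of axisymmetric solutions}]
\label{thm:axi}
Let $0<h<1/2$, and let $(u,\pi,f)$ be a smooth solution satisfying~\eqref{eq:standing}. If $u$ is axisymmetric and obeys~\eqref{eq:bounds}, then $u$ is bounded on $B(R)\times[-1/2,0)$ for every $R<1$.
\end{theorem}

The proof in~\cite{CIV} has three stages. Partial regularity~\cite{CKN} and Serrin's interior estimates~\cite{Serrin} provide an annulus on which the solution stays regular. A contradiction argument then shows that $u_r/r$ and certain derivatives of the velocity are $o(\tau^{-1})$. It involves two kinds of ancient limits, and a comparison principle for distributional solutions based on~\cite{DL}. Since $o(\tau^{-1})$ need not be integrable in time, the proof ends with a localized enstrophy estimate and the regularity criterion of~\cite{GKT}.

Two observations let us do without these tools. The first is that the bound $|u|\le C\tau^{-1/2-h}$ is integrable in time, because $h<1/2$. For such a drift, boundary values which grow like a power of $\tau^{-1}$ have only a bounded effect in the interior. An explicit barrier proves this (Lemma~\ref{lem:max}), so no regular annulus is needed.

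The second is that~\eqref{eq:bounds} allows the circulation $ru_\theta$ to have size $\tau^{-h}$ at $r=\tau^{1/2}$, whereas in fact it is bounded. A fixed fraction of this gain survives interpolation against the second derivative bounds. It passes to $u_\theta/r$, then to the potential vorticity, and finally to $u_r/r$.

\begin{proposition}[{\bf A power gain for the stretching rate}]
\label{prop:gain}
Under the hypotheses of Theorem~\ref{thm:axi}, for each $R<1$ there is a constant $C_R$ such that
\begin{align}
\Bigl|\frac{u_r}{r}\Bigr|\le C_R\,\tau^{-1+h/12}\qquad\mbox{on }B(R)\times[-1/2,0)\,.
\label{eq:gain}
\end{align}
\end{proposition}

The right side of~\eqref{eq:gain} is integrable in time. Two more applications of Lemma~\ref{lem:max} therefore bound $u_\theta/r$ and the azimuthal vorticity, and these control $u$.

\subsection{Prior results and sources of the argument}

The closest work is~\cite{CIV}. From it we take the reduction by the identity theorem, and the plan of treating the circulation first and the potential vorticity second, which also appears in~\cite{CIVEuler}. Step~3 in Section~\ref{sec:gain} is a quantitative form of an observation in~\cite[Section~4]{CIV}: if the axial velocity does not depend on $r$, then the radial velocity is linear in $r$, and so it vanishes if it is bounded. Our proof uses the assumed bounds on $u_\theta$, so it does not give the variant in~\cite[Remark~5.2]{CIV}, where they are dropped.

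Ingimarson, Kukavica, and Xu~\cite{IKX} have since replaced~\eqref{eq:analytic} by the rotation invariance of $\curl f$, using unique continuation. They rely on the axisymmetric theorem of~\cite{CIV}, for which Theorem~\ref{thm:axi} may be substituted. Axisymmetric Type~I singularities were excluded in~\cite{CSTY,KNSS}. For Leray-Hopf solutions on $\RR^3$ with bounded initial circulation, Zhang~\cite{Zhang} needs only the much weaker hypothesis $u_r\ge-C\tau^{-1/2}$, and he notes in~\cite{Zhang2} that a smooth compactly supported force is allowed. His proof also uses a comparison function for the circulation. It is set on the whole space, and it relies on parabolic boundary H\"older estimates and on the regularity criterion of Chen, Fang, and Zhang~\cite{CFZ}.

The remaining ingredients are classical. The potential vorticity goes back to~\cite{Lad,UY}, the maximum principle for the circulation can be found in~\cite{CL}, and the equations for $u_\theta/r$ and $\omega_\theta/r$ are those used by Hou and Li~\cite{HL}. Regularity criteria involving only $u_r$ appear in~\cite{NP}. Our barrier is a moving version of the Keller-Osserman barriers, see~\cite{Osserman}, and the localization of boundary blowup for the heat equation is treated in~\cite{SGKM}. Interior spatial analyticity is due to Kahane~\cite{Kahane}. As explained in~\cite[Section~2.1]{CIV}, he states the case of a nonconservative force without proof, so we include a short proof of what we need.

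\subsection{Organization of the paper}

In Section~\ref{sec:reduction} we show that Theorem~\ref{thm:axi} implies Theorem~\ref{thm:main}. Section~\ref{sec:tools} contains the axisymmetric equations and the local maximum principle. Proposition~\ref{prop:gain} is proved in Section~\ref{sec:gain}, and Theorem~\ref{thm:axi} in Section~\ref{sec:closure}.

\section{Reduction to axisymmetric solutions}
\label{sec:reduction}

\subsection{Spatial analyticity before the singular time}

We combine a weighted induction in the manner of~\cite{MN,Friedman} with the following standard estimate, whose proof by reflection follows Brandt~\cite{Brandt}.

\begin{lemma}[{\bf Gradient estimate}]
\label{lem:gradient}
If $\phi$ is smooth on $Z=\{(y,s)\colon|y-x|\le\varrho,\ t-\varrho^2\le s\le t\}\subset\RR^3\times\RR$, then
\begin{align*}
|\p_i\phi(x,t)|\le4\varrho^{-1}\sup_Z|\phi|+4\varrho\sup_Z|(\p_s-\Delta)\phi|\,,\qquad i=1,2,3\,.
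\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
We may take $(x,t)=(0,0)$, $\varrho=1$, and $i=1$. Let $N$ be the sum of the two suprema, let $\psi$ be the part of $\phi$ which is odd in $y_1$, and let $P=N(|y|^2-s+4y_1(1-y_1))$. On $Z\cap\{y_1\ge0\}$ we have $(\p_s-\Delta)P=N\ge|(\p_s-\Delta)\psi|$, and $P\ge|\psi|$ on the parabolic boundary of this set. Hence $|\psi|\le P$ on the whole set. We evaluate at $y=(y_1,0,0)$, $s=0$, divide by $y_1$, and let $y_1\downarrow0$.
\end{proof}

\begin{lemma}[{\bf Interior analyticity}]
\label{lem:analytic}
If $(u,\pi,f)$ is a smooth solution and $f$ satisfies~\eqref{eq:analytic}, then $u(\cdot,t)$ is real analytic on $B(1)$ for each $t\in(-1,0)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
The velocity and the vorticity $\omega=\curl u$ satisfy
\begin{align}
-\Delta u=\curl\omega\,,\qquad(\p_t-\Delta)\omega=\curl(u\times\omega+f)\,.
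\label{eq:system}
\end{align}
Fix $R<1$ and $J=[t_1,t_2]\subset(-1,0)$, with $M$ and $a$ as in~\eqref{eq:analytic}. On $B(R)\times J$ define the weight $d(x,t)=\min\{R-|x|,\sqrt{t-t_1}\}\le1$, and set
\begin{align*}
[g]_k=\frac1{k!}\max_{|\alpha|=k}\,\sup_{B(R)\times J}d^k|\p_x^\alpha g|\,,\qquad N_k=\max\{[u]_k,[\omega]_k\}\,,
\end{align*}
where for a vector field we take the maximum over its Cartesian components. Each $N_k$ is finite by smoothness, and $[f]_k\le Ma^{-k}$. The Leibniz rule gives $[g\tilde g]_k\le\sum_{j=0}^k[g]_j[\tilde g]_{k-j}$ for scalars $g,\tilde g$.

Let $k\ge1$, $|\beta|=k-1$, and $0<\eta\le1/2$. At a point $(x,t)$ with $d(x,t)>0$ we use Lemma~\ref{lem:gradient} with $\varrho=\eta\,d(x,t)/k$. On $Z$ we have $d\ge(1-\frac1{2k})d(x,t)$, and so $d^{-j}\le2d(x,t)^{-j}$ for $0\le j\le k$. We apply the lemma to the components of $\p_x^\beta\omega$, and to those of the time-independent function $\p_x^\beta u(\cdot,t)$. By~\eqref{eq:system}, after multiplying by $d(x,t)^k/k!$, we obtain
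\begin{align}
N_k\le\frac8\eta N_{k-1}+\frac{32\eta}{k}\Bigl(N_k+\sum_{j=0}^kN_jN_{k-j}+Ma^{-k}\Bigr)\,.
\label{eq:recursion}
\end{align}

Choose $A=\max\{1,N_0,M\}$, $\eta=1/(384A)$, and $\Lambda=\max\{16/\eta,1/a\}$. We claim that $N_k\le A\Lambda^k$ for all $k$. This holds for $k=0$. If it holds for all indices below $k$, then the expression in parentheses in~\eqref{eq:recursion} is at most $3AN_k+kA^2\Lambda^k$. Thus
\begin{align*}
N_k\le\tfrac12A\Lambda^k+\tfrac14N_k+\tfrac1{12}A\Lambda^k\,,
\end{align*}
which proves the claim. Consequently $u(\cdot,t)$ is analytic on $B(R)$ for $t_1<t\le t_2$, and $R$ and $J$ were arbitrary.
\end{proof}

\subsection{From the core to the unit ball}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:axi}]
Fix $t$ and $\varphi$. The field $(u-\mathscr R_\varphi u)(\cdot,t)$ is analytic on $B(1)$ by Lemma~\ref{lem:analytic}, and it is zero on $B(\rho(t))$ by~(ii). It is therefore zero on $B(1)$. Averaging in $\varphi$ gives $u=v$ on $\mathcal Q$. By~(i), $u$ obeys~\eqref{eq:bounds}, and Theorem~\ref{thm:axi} applies.
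\end{proof}

\section{Axisymmetric identities and a local maximum principle}
\label{sec:tools}

From now on we assume the hypotheses of Theorem~\ref{thm:axi}. Each triple $(u,\pi\circ Q_\varphi^{-1},\mathscr R_\varphi f)$ solves~\eqref{eq:nse}. Averaging in $\varphi$ preserves~\eqref{eq:standing}, so we may suppose that $\pi$ and $f$ are axisymmetric.

\subsection{The four scalar equations}

We identify $(r,z)$ with the point $(r,0,z)$, allow $r$ to be negative, and let $D(R)=\{r^2+z^2<R^2\}$. On this plane $u_r,u_\theta,u_z$ are taken to be the Cartesian components of $u$. They are smooth on $D(1)\times(-1,0)$, with $u_r,u_\theta$ odd and $u_z$ even in $r$, and they obey~\eqref{eq:bounds} there. The components of $f$ have the same parities. If $g$ is smooth and odd in $r$, then
\begin{align}
\frac{g(r,z,t)}{r}=\int_0^1(\p_rg)(sr,z,t)\,ds
\label{eq:quotient}
\end{align}
is smooth and even. Hence the functions
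\begin{align*}
\Gamma=ru_\theta\,,\qquad F=\frac{u_\theta}{r}\,,\qquad\omega_\theta=\p_zu_r-\p_ru_z\,,\qquad\Omega=\frac{\omega_\theta}{r}
\end{align*}
are smooth, $\omega_\theta$ is odd, and the other three are even. For $k\in\RR$ let
\begin{align*}
\LL_k=\p_t+u_r\p_r+u_z\p_z-\p_r^2-\frac kr\p_r-\p_z^2\,.
\end{align*}
For $r>0$ we have the standard equations
\begin{subequations}
\label{eq:four}
\begin{align}
\LL_{-1}\Gamma&=rf_\theta\,,\label{eq:Gamma}\\
\LL_3F+2\frac{u_r}{r}F&=\frac{f_\theta}{r}\,,\label{eq:F}\\
\LL_1\omega_\theta+\Bigl(\frac1{r^2}-\frac{u_r}{r}\Bigr)\omega_\theta&=2F\p_zu_\theta+(\curl f)_\theta\,,\label{eq:omega}\\
\LL_3\Omega&=2F\p_zF+\frac{(\curl f)_\theta}{r}\,.\label{eq:Omega}
\end{align}
\end{subequations}
The first two are the $e_\theta$ component of the momentum equation, multiplied and divided by $r$. The third is the $e_\theta$ component of the vorticity equation, and the fourth is the third divided by $r$.

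By~\eqref{eq:standing} and~\eqref{eq:quotient}, \emph{all four force terms in~\eqref{eq:four} are bounded}. By~\eqref{eq:bounds}, \eqref{eq:quotient}, and $h<1/2$, we also have
\begin{gather}
|\Gamma|+|F|+|\omega_\theta|+|\Omega|\le C\tau^{-2}\,,\label{eq:crude}\\
|\p_rF|\le C\tau^{-3/2-h}\,,\qquad|\p_zF|\le C\tau^{-3/2}\,,\label{eq:dF}\\
|\p_zu_r/r|+|\p_z^2u_z|+|\p_z^2u_\theta|\le C\tau^{-3/2+h}\,.\label{eq:dzz}
\end{gather}

\subsection{Conventions for interior estimates}
\label{sec:conventions}

We write $X\les Y$ if for \emph{every} $R<1$ there is a constant $C_R$ such that $X\le C_RY$ on $D(R)\times[-1/2,0)$, or on the part of this set under consideration. To prove $|g|\les\tau^{-p}$ for a smooth function $g$, it suffices to fix $R$ and treat small $\tau$, since the remaining times form a compact subset of $(-1,0)$. In doing so we may use earlier estimates at points whose distance from $D(R)$ is bounded by positive powers of $\tau$, because such points lie in $D(\frac{1+R}2)$ for small $\tau$.

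We interpolate in $z$ by Landau's inequality, in the form given by Taylor's formula: for $\mu>0$,
\begin{align}
|g'(z)|\le\frac2\mu\sup_{[z,z+\mu]}|g|+\frac\mu2\sup_{[z,z+\mu]}|g''|\,.
\label{eq:landau}
\end{align}

\subsection{A maximum principle with growing boundary values}

\begin{lemma}[{\bf Local maximum principle}]
\label{lem:max}
Let $k\le3$, $\eps>0$, and $p\ge0$ with $p\ne1$. Let $\phi$ be smooth on $D(1)\times(-1,0)$, even or odd in $r$, with $|\phi|\les\tau^{-2}$. If $k<0$, assume that $\phi=0$ at $r=0$. Suppose that for $r>0$
\begin{align*}
\LL_k\phi+c\,\phi=g\,,\qquad\mbox{where}\qquad\max\{-c,0\}\les\tau^{-1+\eps}\,,\qquad|g|\les\tau^{-p}\,.
\end{align*}
Then $|\phi|\les1+\tau^{1-p}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Fix $R<1$. We work on $\overline{D(R)}\times[-1/2,0)$.

\emph{Step 1: the barrier.} Let $\kappa=1/2-h\in(0,1/2)$ and $m=2/\kappa$, and define
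\begin{align*}
d=R^2-r^2-z^2+K\tau^\kappa\,,\qquad K=\frac{4C_0+10+4(m+1)}{\kappa}\,.
\end{align*}
Direct differentiation gives
\begin{align*}
\LL_k(d^{-m})=m\,d^{-m-1}\Bigl(K\kappa\tau^{\kappa-1}+2(ru_r+zu_z)-2(k+2)-4(m+1)\frac{r^2+z^2}{d}\Bigr)\,.
\end{align*}
By~\eqref{eq:bounds} we have $|ru_r+zu_z|\le2C_0\tau^{\kappa-1}$. Moreover, $2(k+2)\le10\tau^{\kappa-1}$ and $1/d\le\tau^{-\kappa}\le\tau^{\kappa-1}$. Our choice of $K$ thus ensures that
\begin{align}
\LL_k(d^{-m})\ge0\,.
\label{eq:barrier}
\end{align}
Note that $d^{-m}=K^{-m}\tau^{-2}$ on $\p D(R)$, and that $d^{-m}\ge(1+K)^{-m}$ everywhere.

\emph{Step 2: comparison.} Choose $N\ge0$ with $c\ge-N\tau^{-1+\eps}$, and let $\psi=e^{N\tau^\eps/\eps}\phi$. The exponential lies between $1$ and $e^{N/\eps}$, and wherever $r>0$ and $\psi>0$ we have
\begin{align*}
\LL_k\psi=-(c+N\tau^{-1+\eps})\psi+e^{N\tau^\eps/\eps}g\le C\tau^{-p}\,.
\end{align*}
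Consider
\begin{align*}
W=\psi-A\Bigl(d^{-m}+\int_\tau^1s^{-p}\,ds\Bigr)\,.
\end{align*}
Since $|\phi|\les\tau^{-2}$, we can fix $A\ge C+1$ so large that $W\le0$ on $\p D(R)\times[-1/2,0)$ and at $t=-1/2$. By~\eqref{eq:barrier},
\begin{align}
\LL_kW\le(C-A)\tau^{-p}\le-1\qquad\mbox{wherever }r>0\mbox{ and }W>0\,.
\label{eq:strict}
\end{align}

Suppose that, for some $t_1<0$, the function $W$ has a positive maximum on $(\overline{D(R)}\cap\{r\ge0\})\times[-1/2,t_1]$. The maximum point lies in $D(R)\times(-1/2,t_1]$. If $r>0$ there, then $\LL_kW\ge0$ at that point, contrary to~\eqref{eq:strict}. If $r=0$, then $\phi$ is positive at a point of the axis, so $\phi$ is even and $k\ge0$. In this case $W$ is even, and the point is a maximum over the full disc. As we approach it from $r>0$,
\begin{align*}
\LL_kW\to\p_tW-(1+k)\p_r^2W-\p_z^2W\ge0\,,
\end{align*}
which again contradicts~\eqref{eq:strict}.

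Hence $W\le0$ for $r\ge0$. The same argument applies to $-\phi$, and parity extends the resulting bound on $|\phi|$ to $r<0$. On $D(R')$ with $R'<R$ we have $d\ge R^2-R'^2$, and so $|\phi|\le C'(1+\tau^{1-p})$ there. Since $R'<R<1$ are arbitrary, the lemma follows.
\end{proof}

Each of the four unknowns in~\eqref{eq:four} has the parity and, by~\eqref{eq:crude}, the growth required in Lemma~\ref{lem:max}. The only equation with $k<0$ is the one for $\Gamma$, which vanishes on the axis. In the applications below we therefore need to check only the bounds on $c$ and $g$.

\section{A power gain for the stretching rate}
\label{sec:gain}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
We take $r\ge0$, use the conventions of Section~\ref{sec:conventions}, and omit the time variable.

\emph{Step 1: the swirl.} Lemma~\ref{lem:max}, applied to~\eqref{eq:Gamma} with $c=0$ and $p=0$, gives $|\Gamma|\les1$. Equivalently, $|F|\les r^{-2}$. With $\lambda=\tau^{1/2+h/3}$, the first bound in~\eqref{eq:dF} yields
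\begin{align}
|F(r,z)|\le|F(r+\lambda,z)|+C\lambda\tau^{-3/2-h}\les\lambda^{-2}+\lambda\tau^{-3/2-h}=2\tau^{-1-2h/3}\,.
\label{eq:F:gain}
\end{align}

\emph{Step 2: the potential vorticity.} By~\eqref{eq:F:gain} and~\eqref{eq:dF}, we have $|F\p_zF|\les\tau^{-5/2-2h/3}$. Lemma~\ref{lem:max}, applied to~\eqref{eq:Omega} with $c=0$ and $p=5/2+2h/3$, gives $|\Omega|\les\tau^{-3/2-2h/3}$. Since $\p_ru_z=\p_zu_r-r\Omega$, it follows from~\eqref{eq:dzz} that
\begin{align}
|\p_ru_z|\les r\,\tau^{-3/2-2h/3}\,.
\label{eq:shear}
\end{align}

\emph{Step 3: incompressibility.} Set
\begin{align*}
\eps=\frac h{12}\,,\qquad\ell=\tau^{1/2-\eps}\,,\qquad\mu=\tau^{1/2-h+\eps}\,.
\end{align*}
The assumed bound $|u_r|\le C_0\tau^{-1/2}$ already gives
\begin{align}
|u_r/r|\le C_0\tau^{-1+\eps}\qquad\mbox{for }r\ge\ell\,.
\label{eq:outer}
\end{align}
For $0\le r\le\ell$, let $H(r,z)=u_z(r,z)-u_z(0,z)$. By~\eqref{eq:shear} and~\eqref{eq:dzz},
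\begin{align*}
|H|\les\ell^2\tau^{-3/2-2h/3}=\tau^{-1/2-h+2\eps}\,,\qquad|\p_z^2H|\les\tau^{-3/2+h}\,.
\end{align*}
Thus~\eqref{eq:landau} gives
\begin{align}
|\p_zH|\les\mu^{-1}\tau^{-1/2-h+2\eps}+\mu\tau^{-3/2+h}=2\tau^{-1+\eps}\qquad\mbox{for }0\le r\le\ell\,.
\label{eq:dH}
\end{align}
Integrating the divergence condition $\p_r(ru_r)=-r\p_zu_z$ from the axis, we find
\begin{align*}
\frac{u_r(r,z)}{r}=-\frac12\p_zu_z(0,z)-\int_0^1s\,(\p_zH)(sr,z)\,ds\,.
\end{align*}
The first term on the right does not depend on $r$. Subtracting the same identity at $r=\ell$ and using~\eqref{eq:dH}, we obtain
\begin{align*}
\Bigl|\frac{u_r(r,z)}{r}-\frac{u_r(\ell,z)}{\ell}\Bigr|\les\tau^{-1+\eps}\qquad\mbox{for }0\le r\le\ell\,.
\end{align*}
Together with~\eqref{eq:outer}, this proves~\eqref{eq:gain}.
\end{proof}

\section{Boundedness of the velocity}
\label{sec:closure}

\begin{proof}[Proof of Theorem~\ref{thm:axi}]
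By Proposition~\ref{prop:gain}, the coefficients $c=2u_r/r$ in~\eqref{eq:F} and $c=r^{-2}-u_r/r$ in~\eqref{eq:omega} satisfy the hypothesis of Lemma~\ref{lem:max} with $\eps=h/12$.

\emph{Step 1: the swirl.} Lemma~\ref{lem:max}, applied to~\eqref{eq:F} with $p=0$, gives $|F|\les1$. In particular, $|u_\theta|\les1$.

\emph{Step 2: the azimuthal vorticity.} By Step~1, \eqref{eq:dzz}, and~\eqref{eq:landau} with $\mu=\tau^{3/4}$,
\begin{align*}
|\p_zu_\theta|\les\mu^{-1}+\mu\tau^{-3/2+h}\les\tau^{-3/4}\,.
\end{align*}
Since $|F|\les1$, Lemma~\ref{lem:max} applies to~\eqref{eq:omega} with $p=3/4$, and gives $|\omega_\theta|\les1$.

\emph{Step 3: the meridional velocity.} It remains to bound $b=u_re_r+u_ze_z$. If $S$ is the reflection $x_2\mapsto-x_2$, then $b(x,t)=\frac12(u(x,t)+Su(Sx,t))$, so $b$ is smooth and divergence free on $\mathcal Q$. Its curl is $\omega_\theta e_\theta$, and hence $-\Delta b=\curl(\omega_\theta e_\theta)$.

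Fix $R<1$. Take $\chi\in C_c^\infty(B(\frac{1-R}2))$ equal to one near the origin, and let $E(y)=\chi(y)/(4\pi|y|)$. Then $-\Delta E=\delta_0-\zeta$ with $\zeta\in C_c^\infty(B(\frac{1-R}2))$, so that
\begin{align*}
b=\zeta*b+E*\curl(\omega_\theta e_\theta)\qquad\mbox{on }B(R)\,.
\end{align*}
Moving the derivative onto $E$, whose gradient is integrable, we obtain
\begin{align*}
\|b(\cdot,t)\|_{L^\infty(B(R))}\le\|\zeta\|_{L^\infty}\|u(\cdot,t)\|_{L^1(B(1))}+\|\nabla E\|_{L^1}\|\omega_\theta(\cdot,t)\|_{L^\infty(B(\frac{1+R}2))}\,.
\end{align*}
By~\eqref{eq:standing} and Step~2, the right side is essentially bounded for $t\in[-1/2,0)$. Since $b$ is continuous, it is bounded on $B(R)\times[-1/2,0)$. By Step~1, so is $u=b+u_\theta e_\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brandt} A.~Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. \textbf{7} (1969), 254--262.

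\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{CL} D.~Chae and J.~Lee, \emph{On the regularity of the axisymmetric solutions of the Navier-Stokes equations}, Math. Z. \textbf{239} (2002), 645--671.

\bibitem{CSTY} C.-C.~Chen, R.~M.~Strain, T.-P.~Tsai, and H.-T.~Yau, \emph{Lower bounds on the blow-up rate of the axisymmetric Navier-Stokes equations II}, Comm. Partial Differential Equations \textbf{34} (2009), 203--232.

\bibitem{CFZ} H.~Chen, D.~Fang, and T.~Zhang, \emph{Regularity of 3D axisymmetric Navier-Stokes equations}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 1923--1939.

\bibitem{CIV} P.~Constantin, M.~Ignatova, and V.~Vicol, \emph{Regularity of asymptotically axisymmetric solutions to the 3D Navier-Stokes equations with analytic forcing}, arXiv:2609.20803 (2026).

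\bibitem{CIVEuler} P.~Constantin, M.~Ignatova, and V.~Vicol, \emph{Regularity for axisymmetric Navier-Stokes with an Euler length}, arXiv:2609.20762 (2026).

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Friedman} A.~Friedman, \emph{On the regularity of the solutions of non-linear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. \textbf{7} (1958), 43--59.

\bibitem{GKT} S.~Gustafson, K.~Kang, and T.-P.~Tsai, \emph{Interior regularity criteria for suitable weak solutions of the Navier-Stokes equations}, Comm. Math. Phys. \textbf{273} (2007), 161--176.

\bibitem{HL} T.~Y.~Hou and C.~Li, \emph{Dynamic stability of the three-dimensional axisymmetric Navier-Stokes equations with swirl}, Comm. Pure Appl. Math. \textbf{61} (2008), 661--697.

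\bibitem{IKX} B.~Ingimarson, I.~Kukavica, and Q.~Xu, \emph{Regularity of asymptotically axisymmetric Navier-Stokes flows with rotationally invariant curl of the force}, arXiv:2610.25531 (2026).

\bibitem{Kahane} C.~Kahane, \emph{On the spatial analyticity of solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. \textbf{35} (1969), 386--405.

\bibitem{Lad} O.~A.~Ladyzhenskaya, \emph{Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry}, Zap. Nauchn. Sem. LOMI \textbf{7} (1968), 155--177.

\bibitem{MN} C.~B.~Morrey and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{NP} J.~Neustupa and M.~Pokorn\'y, \emph{An interior regularity criterion for an axially symmetric suitable weak solution to the Navier-Stokes equations}, J. Math. Fluid Mech. \textbf{2} (2000), 381--399.

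\bibitem{OpenAI} OpenAI, \emph{Finite time blowup for Navier-Stokes}, manuscript, September 2026.

\bibitem{Osserman} R.~Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

\bibitem{SGKM} A.~A.~Samarskii, V.~A.~Galaktionov, S.~P.~Kurdyumov, and A.~P.~Mikhailov, \emph{Blow-up in quasilinear parabolic equations}, de Gruyter, Berlin, 1995.

\bibitem{Serrin} J.~Serrin, \emph{On the interior regularity of weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. \textbf{9} (1962), 187--195.

\bibitem{UY} M.~R.~Ukhovskii and V.~I.~Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. \textbf{32} (1968), 52--61.

\bibitem{Zhang} Q.~S.~Zhang, \emph{On partial type I solutions to the axially symmetric Navier-Stokes equations}, arXiv:2604.07785 (2026).

\bibitem{Zhang2} Q.~S.~Zhang, \emph{On a potential type II singular model of the Navier Stokes equations}, arXiv:2611.26898 (2026).

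\end{thebibliography}
\end{document}
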